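\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Lieg}{\mathfrak{g}}
\newcommand{\Lieb}{\mathfrak{b}}
\newcommand{\Lieh}{\mathfrak{h}}
\newcommand{\Lieu}{\mathfrak{u}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\TGU}{\overline{T^*(G/U)}}
\DeclareMathOperator{\Spec}{Spec}

\title{The Liouville Form on the Affine Closure of $T^*(G/U)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

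\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof that $\overline{T^*(\SL_n/U)}$, and more generally $\TGU$ for every semisimple group $G$, has symplectic singularities. On any resolution, the Liouville form has at most a logarithmic pole along each divisor. The Cayley--Hamilton theorem supplies regular functions which force the residue to vanish.
\end{abstract}

\section{Introduction}

Let $G$ be a connected semisimple group over $\C$, and let $U$ be the unipotent radical of a Borel subgroup $B$. The example to keep in mind is $G=\SL_n$, with $U$ the group of upper unitriangular matrices. The basic affine space $G/U$ is quasi-affine, and so is its cotangent bundle. Ginzburg and Riche \cite[Section 3.6]{GR} showed that the algebra $\C[T^*(G/U)]$ is finitely generated, so the affine closure
$$\TGU\coloneqq\Spec\C[T^*(G/U)]$$
is an affine variety. A normal variety has symplectic singularities, in Beauville's sense \cite{B}, when its smooth locus has a symplectic form which acquires no poles on a resolution. The following statement is due to Ginzburg and Kazhdan \cite[Conjecture 1.3.6]{GK}.

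\begin{Conjecture}\label{conj}
For every connected semisimple group $G$, the variety $\TGU$ has symplectic singularities.
\end{Conjecture}

The case $G=\SL_n$ is the main theorem of Jia \cite{Jia}. He uses the quiver description and hyperk\"ahler stratification of \cite{DKS} to show that the singular locus has codimension at least $4$, and then applies Flenner's extension theorem \cite{Fl}. Gannon \cite{Gan} settled the general case. He obtains the same estimate from the Gelfand--Graev action and factoriality, and also concludes by Flenner's theorem. Fu and Liu \cite{FL} gave another proof, which covers all quasi-affine horospherical spaces. It passes through the Cox ring of a weak Fano manifold, which is log terminal by \cite{GOST}, and ends with Namikawa's criterion \cite{Nam}. In type A one can also realize the variety as a Coulomb branch and apply Bellamy's theorem \cite{Bel}; see \cite{GW}.

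In section \ref{main} we prove Conjecture \ref{conj} by checking the definition directly. We show that the Liouville $1$-form $\lambda$ is regular on every resolution, so that $\omega=d\lambda$ is regular too. This takes two short lemmas, which use only the projectivity of $G/B$, the weights of irreducible representations, and the Cayley--Hamilton theorem. We need no extension theorem for forms on singular spaces, no minimal model theory, and no information about the singular locus. In particular, the codimension estimate of \cite{Jia,Gan} is neither used nor reproved.

The idea of computing a Liouville form over a discrete valuation ring also appears in the work of Kononenko \cite[Lemma 3.11]{Kon}. He treats $T^*G$, in order to show that moment map fibers are isotropic, on varieties already known to have symplectic singularities. Two devices in Lemma \ref{functions} are borrowed. The $\Q$-linear functional comes from the usual proof of Cartan's criterion \cite[Section 4.3]{Hum}. Isolating an extremal weight by a polynomial operator is a commutative version of the use of central characters in \cite{BB}.

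Section \ref{fg} contains a short proof of finite generation, along the lines of \cite{GR}. That result is needed only to know that $\TGU$ is a variety, and we include it to keep the paper self-contained.

\section{The Affine Closure $\TGU$ Has Symplectic Singularities}\label{main}

Fix a maximal torus $T\subset B$, with Weyl group $W$. Let $\Lieg,\Lieb,\Lieh,\Lieu$ be the Lie algebras of $G,B,T,U$, and let $\kappa$ be the Killing form. Write $\Lambda\subset\Lieh^*$ and $\Lambda^\vee\subset\Lieh$ for the lattices of characters and cocharacters of $T$. We extend each $\eta\in\Lambda$ to $B$ and to $\Lieb$, trivially on $U$ and $\Lieu$. The form $(\ ,\ )$ on $\Lieh^*$ dual to $\kappa$ is rational and positive definite on $\Lambda\otimes\Q$.

The Killing form identifies the annihilator of $\Lieu$ with $\Lieb$. Hence
$$M\coloneqq T^*(G/U)=(G\times\Lieb)/U,\qquad [g,x]=[gu,\Ad_u^{-1}x]\quad(u\in U).$$
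The Liouville form $\lambda$ on $M$ pulls back to the form
\begin{equation}\label{liouville}
\kappa(x,g^{-1}dg)
\end{equation}
on $G\times\Lieb$, and $\omega=d\lambda$ is the canonical symplectic form. The right action of $\tau\in T$ and the moment map $\mu:M\to\Lieg$ are given by
$$[g,x]\cdot\tau=[g\tau,\Ad_\tau^{-1}x],\qquad \mu[g,x]=\Ad_g\,x.$$
Put $R=\C[M]$ and $X=\Spec R$. Since $M$ is quasi-affine, it is a dense open subset of the variety $X$. Every morphism from $M$ to a vector space extends to $X$, by the definition of $X$.

\begin{Lemma}\label{functions}
Let $y\in\Lieb$ and $\nu\in\Lambda^\vee$ satisfy $\kappa(y,\nu)\neq0$. Then there are a character $\chi\in\Lambda$ with $\chi(\nu)<0$, a finite-dimensional vector space $V$, and a morphism $F:M\to V$ such that
\begin{enumerate}
\item[\rm(1)] $F(m\cdot\tau)=\chi(\tau)F(m)$ for all $m\in M$ and $\tau\in T$;
\item[\rm(2)] $F[g,y]\neq0$ for all $g\in G$.
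\end{enumerate}
\end{Lemma}

\begin{proof}
Choose a $\Q$-linear map $\phi:\C\to\Q$ with $\phi(\kappa(y,\nu))<0$. After multiplying $\phi$ by a positive integer, the homomorphism $\gamma\mapsto\phi(\kappa(y,\gamma))$ takes integer values on $\Lambda^\vee$. It is therefore a character $\chi\in\Lambda$, and $\chi(\nu)<0$. Taking for $\gamma\in\Lambda^\vee\otimes\Q$ the vector dual to $\eta$ under $\kappa$, we get
$$\phi(\eta(y))=(\chi,\eta)\qquad\text{for all }\eta\in\Lambda.$$
Let $V$ be the irreducible representation of $G$ whose highest weight is $W$-conjugate to $\chi$, and let $v\in V$ be a nonzero vector of weight $\chi$. Every weight $\eta$ of $V$ has $(\eta,\eta)\leq(\chi,\chi)$, so $(\chi,\eta)<(\chi,\chi)$ unless $\eta=\chi$. Thus
\begin{equation}\label{separate}
\eta(y)\neq\chi(y)\qquad\text{for every weight }\eta\neq\chi\text{ of }V.
\end{equation}

Let $V'=\bigoplus_{\eta>\chi}V_\eta$, where $\eta>\chi$ means that $\eta-\chi$ is a nonempty sum of positive roots. This subspace is $B$-stable, and
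$$bv\equiv\chi(b)v,\qquad xv\equiv\chi(x)v\pmod{V'}\qquad(b\in B,\ x\in\Lieb).$$
Each $x\in\Lieb$ acts triangularly on $V'$, with characteristic polynomial
$$p_x(\zeta)=\prod_{\eta>\chi}(\zeta-\eta(x))^{\dim V_\eta}.$$
This polynomial does not change when $x$ is conjugated by $B$. Define a morphism
$$F:G\times\Lieb\to V,\qquad F(g,x)=g\,p_x(x)\,v.$$
By the Cayley--Hamilton theorem, the operator $p_x(x)$ kills $V'$. So for $b\in B$,
$$F(gb,\Ad_b^{-1}x)=g\,p_x(x)\,bv=\chi(b)F(g,x).$$
Hence $F$ descends to $M$ and satisfies (1). Finally $p_y(y)v\equiv p_y(\chi(y))\,v$ modulo $V'$, and $p_y(\chi(y))\neq0$ by \eqref{separate}. As $v\notin V'$, this gives (2).
\end{proof}

\begin{Remark}
Take $G=\SL_2$ and $V=\C^2$, and let $a,-a$ be the diagonal entries of $x$. For $v=e_1$ and $v=e_2$, the formula for $F$ gives the vectors $ge_1$ and $g(x-a)e_2$. These are the position and momentum coordinates on $X=T^*\C^2$. Their determinant is $-2a$, so both are nonzero when $a\neq0$.
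\end{Remark}

\begin{Lemma}\label{nopole}
Let $\rho:Z\to X$ be a birational morphism from a smooth variety. Then the rational $1$-form $\rho^*\lambda$ is regular on $Z$.
\end{Lemma}

\begin{proof}
Since $Z$ is smooth, it is enough to show that $\rho^*\lambda$ has no pole along any prime divisor $E\subset Z$. Let $\cO=\cO_{Z,E}$, a discrete valuation ring with uniformizer $t$ and fraction field $K=\C(Z)$. We regard $\rho$ as a $K$-point of $M$. For $\nu\in\Lambda^\vee$, write $t^\nu\in T(K)$ for the value of $\nu$ at $t$.

The image of $\rho$ in $(G/B)(K)$ extends to an $\cO$-point, because $G/B$ is projective. This point lifts to some $k\in G(\cO)$, because $G\to G/B$ is Zariski locally trivial. The image of $\rho$ in $(G/U)(K)$ is then $k\tau U$ for some $\tau\in T(K)$. Write $\tau=\tau_0t^\nu$ with $\tau_0\in T(\cO)$ and $\nu\in\Lambda^\vee$, and absorb $\tau_0$ into $k$. We obtain
\begin{equation}\label{iwasawa}
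\rho=[k,y]\cdot t^\nu\qquad\text{for some }y\in\Lieb(K).
\end{equation}
Now $\Ad_k\,y=\mu\circ\rho$ is regular on $Z$, so in fact $y\in\Lieb(\cO)$. After replacing $Z$ by an open subset meeting $E$, we may assume that $k$, $y$ and $t$ are regular on $Z$, and that $E$ is the divisor of $t$.

Substituting $g=kt^\nu$ and $x=\Ad_{t^\nu}^{-1}y$ in \eqref{liouville} gives
$$\rho^*\lambda=\kappa(y,k^{-1}dk)+\kappa(y,\nu)\,\frac{dt}{t}.$$
The first term is regular. So it remains to show that the function $\kappa(y,\nu)$ vanishes on $E$.

Suppose that $\kappa(y(z),\nu)\neq0$ at a closed point $z\in E$. Let $\chi$ and $F$ be given by Lemma \ref{functions} for $y(z)$ and $\nu$. By \eqref{iwasawa} and property (1),
$$F[k,y]=t^{-\chi(\nu)}\,(F\circ\rho).$$
Here $F\circ\rho$ is regular on $Z$ and $-\chi(\nu)>0$, so the right side vanishes at $z$. The left side does not, by property (2). This contradiction proves the lemma.
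\end{proof}

The next statement is standard (compare \cite[Theorem 4.2]{Gro}), and we recall its proof.

\begin{Proposition}\label{smooth}
The variety $X$ is normal, and $\omega$ extends to a symplectic form on its smooth locus $X_{\mathrm{sm}}$.
\end{Proposition}

\begin{proof}
The ring $R$ is integrally closed because $M$ is smooth and irreducible. Suppose that $X\setminus M$ contains a prime divisor $D$. Choose a nonzero $f\in R$ vanishing on $D$. Choose $h\in R$ vanishing on all other components of $\{f=0\}$, but not on $D$. For large $N$, the only polar divisor of $h^N/f$ is $D$. This function is then regular on $M$ but not on $X$, which is impossible since $\C[M]=\C[X]$.

So $X\setminus M$ has codimension at least $2$, and $\omega$ extends to a closed regular $2$-form on $X_{\mathrm{sm}}$. The zero locus of its top exterior power is a divisor disjoint from $M$, hence is empty.
\end{proof}

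\begin{Definition}[\cite{B}]
A variety has \emph{symplectic singularities} if it is normal and there is a symplectic form on its smooth locus whose pull-back to every resolution of singularities extends to a regular $2$-form on the whole resolution.
\end{Definition}

\begin{Theorem}
For every connected complex semisimple group $G$, and in particular for $G=\SL_n$, the variety $\TGU$ has symplectic singularities.
\end{Theorem}

\begin{proof}
Proposition \ref{smooth} gives normality and the symplectic form. If $\rho:Z\to X$ is a resolution, then $\rho^*\omega=d(\rho^*\lambda)$ is regular on $Z$ by Lemma \ref{nopole}.
\end{proof}

\section{Finite Generation of $\C[T^*(G/U)]$}\label{fg}

This section is independent of the results of section \ref{main}, and its conclusion is due to Ginzburg and Riche \cite{GR}. Like them, we treat dominant weights first, and then move between Weyl chambers by Gelfand--Graev reflections.

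Passing to the simply connected cover of $G$ replaces $R$ by an algebra in which $R$ is the ring of invariants of a finite group. By Noether's theorem we may therefore assume that $G$ is simply connected. The $T$-action gives a grading $R=\bigoplus_{\chi\in\Lambda}R_\chi$, where $R_\chi$ consists of the regular functions on $G\times\Lieb$ with
$$f(gb,\Ad_b^{-1}x)=\chi(b)f(g,x)\qquad(b\in B).$$

\begin{Lemma}\label{dominant}
The algebra $R^+=\bigoplus_{\chi\ \mathrm{dominant}}R_\chi$ is finitely generated.
\end{Lemma}

\begin{proof}
Let $V_1,\dots,V_r$ be the fundamental representations, with highest weights $\varpi_i$ and highest weight vectors $v_i$. Put $A=\Lieg\oplus V_1\oplus\cdots\oplus V_r$. The map
$$G\times\Lieb\times\C^r\to G/B\times A,\qquad (g,x,z)\mapsto(gB,\ \Ad_g\,x,\ z_1gv_1,\dots,z_rgv_r)$$
has as its image a vector subbundle $Y$ of the trivial bundle $G/B\times A$. It identifies $Y$ with the quotient of the source by $B$, which acts on $z_i$ through $\varpi_i^{-1}$. Expanding a $B$-invariant function in monomials in $z$ shows that $\C[Y]\cong R^+$. Since $Y\to A$ is proper, $\C[Y]$ is a finite module over $\C[A]$.
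\end{proof}

\begin{Lemma}\label{reflection}
For each simple root $\alpha$, there is an algebra automorphism of $R$ which carries $R_\chi$ onto $R_{s_\alpha\chi}$ for all $\chi$.
\end{Lemma}

\begin{proof}
Let $P\supset B$ be the minimal parabolic subgroup attached to $\alpha$, with unipotent radical $U_P$, and let $\SL_2\subset P$ be the subgroup attached to $\alpha$. The Lie algebra of $P$ is the direct sum of $\mathfrak{sl}_2$ and its radical, and the radical lies in $\Lieb$. For $x\in\Lieb$, write its $\mathfrak{sl}_2$-component as $\bar x$, and put
$$\bar x=\begin{pmatrix}a&c\\0&-a\end{pmatrix},\qquad \xi(x)=(\bar x-a)e_2=\begin{pmatrix}c\\-2a\end{pmatrix}.$$
The condition $\bar x\neq0$ defines an open set $M_\alpha\subset M$ whose complement has codimension $2$. So $\C[M_\alpha]=R$.

For $[g,x]\in M_\alpha$, choose $n\in\SL_2$ with $ne_1=\xi(x)$; Zariski locally, $n$ can be chosen to be regular in $x$. Since $\bar x\,\xi(x)=-a\,\xi(x)$, the element $x'=\Ad_n^{-1}x$ lies in $\Lieb$, and $\bar x'$ has diagonal entries $-a,a$. Define
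$$\sigma[g,x]=[gn,x']\in M_\alpha.$$
The choice of $n$ does not matter, as $n$ is unique up to right multiplication by $U\cap\SL_2$. If we change the representative $(g,x)$ by $u\in U$, with image $\bar u$ in $U/U_P=U\cap\SL_2$, then $\xi(x)$ becomes $\bar u^{-1}\xi(x)$. So $n$ may be replaced by $\bar u^{-1}n$, and $u\bar u^{-1}n\in nU_P$. Thus $\sigma:M_\alpha\to M_\alpha$ is a well-defined morphism.

Next, $(\bar x+a)ne_2=\det(n)\,e_1=e_1$. Hence $\xi(x')=n^{-1}e_1$, and so $\sigma^2$ is the identity. Finally, acting by $\tau\in T$ replaces $c$ by $\alpha(\tau)^{-1}c$ and fixes $a$. So $n$ may be replaced by
$$\tau^{-1}n\tau\,\alpha^\vee(\alpha(\tau))^{-1}=\tau^{-1}n\,s_\alpha(\tau),$$
which gives $\sigma(m\cdot\tau)=\sigma(m)\cdot s_\alpha(\tau)$. Therefore $\sigma^*$ is the required automorphism.
\end{proof}

\begin{Theorem}[\cite{GR}]
The algebra $\C[T^*(G/U)]$ is finitely generated.
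\end{Theorem}

\begin{proof}
For each $w\in W$, a composite of automorphisms from Lemma \ref{reflection} carries $R^+$ onto $\bigoplus_{\chi\ \mathrm{dominant}}R_{w\chi}$. These finitely many subalgebras span $R$, and each is finitely generated by Lemma \ref{dominant}.
\end{proof}

\end{document}
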